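# Arity and nesting in the countdown μ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kołodziejski and Klin showed that countdown operators binding two variables are more expressive than scalar ones. We prove that every further variable adds expressive power. This holds on binary trees with a single action, against formulas with arbitrary ordinals and arbitrary nesting. Branching is necessary: on infinite words every sentence is equivalent to a scalar one. We also show that the nesting hierarchy is strict on words, with no restriction on ordinals. Nesting $d$ defines only $\mathbf\Delta^0_{d+3}$ languages, and for $d\ge1$ it defines a $\mathbf\Sigma^0_{d+2}$-hard one.

## 1 Introduction

The countdown μ-calculus of Kołodziejski and Klin [6] enriches the modal μ-calculus with operators $\mu^\alpha$ and $\nu^\alpha$, which stop a fixpoint iteration at stage $\alpha$. With them one can say that a quantity is bounded, which the classical calculus cannot do. Two parameters measure how heavily a formula uses these operators. Its *arity* is the number of variables that one of them may iterate simultaneously. Its *nesting* is the number of them that may lie inside one another.

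For true fixpoints arity is irrelevant, by the Bekić principle. For countdown operators, [6, Section 6.2] separates arity 2 from arity 1, on an infinitely branching model with two actions. This leaves open whether some fixed arity suffices for the whole calculus, and whether the separation needs infinite branching.

We settle both questions. For every $k$, a sentence with one countdown operator of arity $k+1$ is not equivalent to any sentence of arity $k$, already on binary trees (Theorem 1). On words, all arities are equally expressive (Theorem 6). The latter was shown in [6, Section 6.1] for a particular family of languages.

The nesting hierarchy is proved strict in [6, Section 7], on infinitely branching models. That proof assumes that the only available ordinal is $\omega$, or more generally that there is a greatest available ordinal and it is additively indecomposable. Some such assumption is needed there, because the separating properties are defined by $\nu^{\omega^d}x.\Diamond x$, which has nesting 1. We remove the assumption and prove strictness on words (Theorem 8). The proof shows that all definable word languages have finite Borel rank, whereas the general bound given in [6] is $\mathbf\Sigma^1_2$. Together, the results determine all inclusions between fragments of bounded arity and nesting (Corollary 9).

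Other hierarchies in fixpoint logics measure different resources. Those of Grohe [4] and Lange [8] concern the arity of relations, while our variables always denote sets. That of Berwanger, Grädel and Lenzi [2] counts all fixpoint variables, while we leave their total number unrestricted.

Several ideas used below have earlier sources. Giving a variable different roles at different kinds of points comes from [6, Section 6.1]. Looking for a direction in a tree that a given formula neglects was suggested by the work of Marks [9]. On words we use markers, as in symbolic dynamics [7], and right-to-left recurrences, as in the automata of Carton and Michel [3]. Our hard languages are modelled on those of Hummel, Skrzypczak and Toruńczyk [5].

## 2 Preliminaries

**Countdown formulas.** Fix a finite nonempty set $\mathsf{Act}$ of actions. A model is a directed graph with edges labelled by actions. Formulas are built from variables, $\top,\bot,\vee,\wedge$, modalities $\langle\tau\rangle,[\tau]$ for $\tau\in\mathsf{Act}$, and *operators*
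$$\eta^\alpha_i(x_1,\dots,x_n).(\theta_1,\dots,\theta_n),$$
where $\eta\in\{\mu,\nu\}$ and $\alpha$ is an ordinal or $\infty$.

Under a valuation, the *body* $\bar\theta$ defines a monotone map $F$ on $n$-tuples of sets. Its stages are $F^\alpha=\bigcup_{\beta<\alpha}F(F^\beta)$ for $\mu$ and $F^\alpha=\bigcap_{\beta<\alpha}F(F^\beta)$ for $\nu$. The fixpoint they reach is $F^\infty$. The operator denotes the $i$-th component of $F^\alpha$.

We write $\Diamond\psi$ for $\bigvee_\tau\langle\tau\rangle\psi$, and $\Box$ for its dual. Sentences can be negated by dualizing all connectives.

**Arity and nesting.** An operator with $\alpha\ne\infty$ is a *countdown operator*. A formula without such operators is *classical*. The *arity* of a formula is the largest $n$ among its countdown operators. Its *nesting* is the largest number of countdown operators on a branch of its syntax tree. We use the following basic facts [1, 6].

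- Semantics is monotone in the valuation and invariant under bisimulation.
- In a finite model, every infinite $\alpha$ can be replaced by $\infty$.
- Successor stages can be unfolded. Hence every formula is equivalent to one of no greater arity in which all ordinals are limit ordinals.
- By the Bekić principle, a simultaneous fixpoint can be computed one component at a time. Hence formulas of arity at most 1 are equivalent to *scalar* ones, in which every operator binds one variable.

The last two transformations may increase nesting.

**Trees and words.** A *binary tree* is a tree-shaped model in which each point has at most two outgoing edges. It is *deterministic* if these carry different actions. A word $W\in\mathsf{Act}^\omega$ is the model with an edge $p\to p+1$ labelled $W_p$ for each $p<\omega$. Sentences are evaluated at the root.

On words, classical sentences define the same languages as monadic second-order logic (MSO) [1]. These languages are Boolean combinations of $\mathbf\Sigma^0_2$ sets [10], so they belong to $\mathbf\Delta^0_3$.

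## 3 Strictness of the arity hierarchy

**Theorem 1.** *For every $k\ge1$ there is a sentence $\Phi_k$ with a single countdown operator, of the form $\mu^\omega$ and of arity $k+1$, that is not equivalent on binary trees to any sentence of arity at most $k$. If $|\mathsf{Act}|\ge2$, this holds on deterministic binary trees.*

Fix $k$ and put $n=k+1$. We first describe the separating property.

### 3.1 Mazes and their costs

Points of our trees will be of six *kinds*: $L,E,A,B,C,S$. Points of kind $L$ are leaves.

**Definition 2.** *Mazes* and their *costs* are defined inductively.

- A point of kind $E$ whose only successor is a leaf is a maze of cost 1.
- Let $1\le j\le 3n$, and let $t_u$ be a maze for each $u\in\{0,1\}^*$. Take a path $E_j\to\dots\to E_1\to A_\varepsilon$, called the *entrance*, with a leaf attached to each $E_i$. For every $u$ add the edges
$$A_u\to B_u,\quad A_u\to\text{root of }t_u,\quad B_u\to A_{u0},\quad B_u\to C_u,\quad C_u\to A_{u1}.$$
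The result is a maze with root $E_j$ and cost
$$1+\min_{m<\omega}\big(m+\mathrm{cost}(t_{(0^j1)^m})\big).$$

The *comb* of mazes $t_0,t_1,\dots$ is a path $S_0\to S_1\to\cdots$, called the *spine*, with an edge from each $S_r$ to the root of $t_r$.

Thus the length of the entrance selects one of $3n$ periodic branches. One follows that branch, paying 1 per period, and at some moment leaves for a smaller maze.

To label the edges, choose actions $\mathsf a,\mathsf b$, distinct if possible. Edges $S\to E$, $E\to L$, $A\to E$ and $B\to A$ get $\mathsf a$, and all others get $\mathsf b$. Combs are binary trees, and they are deterministic if $\mathsf a\neq\mathsf b$.

**Proposition 3.** *There is a sentence $\Phi_k$ of the form stated in Theorem 1 that holds in a comb iff the costs of $t_0,t_1,\dots$ are bounded.*

*Proof.* In a comb, kinds are defined by modal sentences:
$$L=\Box\bot,\quad E=\Diamond L,\quad S=D\wedge\Diamond D,\quad A=D\wedge\neg S,\quad C=\neg L\wedge\Box A,\quad B=\Diamond C,$$
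where $D=\neg E\wedge\Diamond E$. For a word of kinds, define $\langle\varepsilon\rangle\psi=\psi$ and $\langle g\pi\rangle\psi=\Diamond(g\wedge\langle\pi\rangle\psi)$.

Fix a bijection $j\mapsto(i_j,g_j)$ from $\{1,\dots,3n\}$ to $\{1,\dots,n\}\times\{A,B,C\}$. The word $(BA)^jBCA$ leads from $A_u$ to $A_{u0^j1}$. Split it as $\pi_j\pi'_j$, where $\pi_j$ ends with the last occurrence of $g_j$. Put
$$\xi_j=\langle E\rangle x_1\vee\langle\pi_j\rangle x_{i_j}.$$
Let $\theta_i$ be the disjunction of the formulas $g_j\wedge\langle\pi'_j\rangle\xi_j$ with $i_j=i$. To $\theta_1$ add two more disjuncts:
$$E\wedge\Big(\Box L\vee\bigvee_j\langle E^{j-1}A\rangle\xi_j\Big)\qquad\text{and}\qquad S\wedge\nu^\infty y.(\langle E\rangle x_1\wedge\langle S\rangle y).$$
Let $\Phi_k=\mu^\omega_1\bar x.\bar\theta$.

Interpret $\bar x$ as stage $s<\omega$ of this iteration. A simultaneous induction on $s$ gives:

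- the root of a maze satisfies $x_1$ iff its cost is at most $s$;
- $A_u$ satisfies $\xi_j$ iff $m+\mathrm{cost}(t_{u(0^j1)^m})\le s$ for some $m$.

Indeed, $\langle\pi_j\rangle x_{i_j}$ holds in $A_u$ at stage $s+1$ iff $\xi_j$ holds in $A_{u0^j1}$ at stage $s$. It follows that $S_0$ satisfies $x_1$ at stage $s+1$ iff every $t_r$ has cost at most $s$. ∎

### 3.2 Indistinguishable mazes

Fix a sentence $\varphi$ of arity at most $k$. We may assume that its ordinals are infinite and that no variable is bound twice. Let $\mathsf{Sub}$ consist of its subformulas and bound variables.

A *chain* is a possibly empty sequence $\sigma=(o_1,\dots,o_h)$ of countdown operators of $\varphi$, each inside the body of the previous one. An *index* $c=(c_1,\dots,c_h)$ for $\sigma$ assigns a natural number $c_i$ to each $o_i$. The chain is regarded as part of the index.

In a finite model, define a valuation $\mathsf{val}_c$ from the outermost operators inwards. The variables of $o_i$ denote stage $c_i$ of its iteration, and the variables of every other operator denote its fixpoint. The *$c$-type* of a point $p$ is
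$$\mathsf{tp}_c(p)=\{\psi\in\mathsf{Sub}\mid p\text{ satisfies }\psi\text{ under }\mathsf{val}_c\}.$$
The type of a rooted model is that of its root. Types are invariant under bisimulation. We call a maze *regular* if it is bisimilar to a finite model, and we identify it with such a model.

**Lemma 4.** *There are regular mazes $t_r,t'_r$ for $r<\omega$ and an infinite set $I\subseteq\omega$ such that:*

1. *the costs of the $t_r$ are bounded, and those of the $t'_r$ are not;*
2. *$\mathsf{tp}_c(t_r)=\mathsf{tp}_c(t'_r)$ for every $r$ and every strictly increasing index $c$ with entries in $I$.*

*Proof.* See Appendix A. The idea is to attach cheap mazes to the left of some branch and expensive ones to its right. As the branch moves to the right, the variables of one operator change their values at most $k$ times at each of $A_\varepsilon,B_\varepsilon,C_\varepsilon$. There are more than $3k$ periodic branches, so one of them avoids all these changes, together with its shifts. Along it we can raise the cost without that operator noticing. ∎

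**Lemma 5.** *If condition 2 of Lemma 4 holds, then $\varphi$ has the same truth value in the combs of $(t_r)$ and $(t'_r)$.*

*Proof.* See Appendix B. ∎

By Proposition 3, $\Phi_k$ distinguishes these two combs. Hence $\varphi$ is not equivalent to $\Phi_k$, which proves Theorem 1.

## 4 Vectorial vs. scalar calculus on words

The branching in Theorem 1 cannot be reduced further.

**Theorem 6.** *On words, every sentence is equivalent to a scalar one. A sentence that uses only limit ordinals is equivalent to one of arity at most 1, with no new ordinals and no greater nesting.*

Both this theorem and the next section rest on the fact that truth values in a word propagate from right to left. For a tuple $\Gamma$ of formulas or sets, let $\Gamma(p)$ be its tuple of truth values at position $p$. Similarly, $\mathsf{val}(p)$ lists the values of the free variables at $p$.

**Lemma 7.** *Every formula $\theta$ belongs to a finite tuple $\Gamma_\theta$ of formulas that satisfies, in all words and under all valuations, a recurrence*
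$$\Gamma_\theta(p)=f\big(W_p,\mathsf{val}(p),\Gamma_\theta(p+1)\big)$$
*with $f$ monotone in the last two arguments. The formulas of $\Gamma_\theta$ have no new free variables and no greater nesting than $\theta$. If $\theta$ uses only limit ordinals, they use no new ordinals.*

*Proof.* We use induction on $\theta$. If $\theta$ is not an operator, add it to the tuples of its immediate subformulas.

Let $\theta=\mu^\alpha_i\bar x.\bar\theta$; the case of $\nu$ is dual. Let $\Lambda$ be the concatenation of the tuples for $\theta_1,\dots,\theta_n$. Write $\Lambda[X]$ for its value when $\bar x$ denotes $X$. By induction,
$$\Lambda[X](p)=f_0\big(W_p,\mathsf{val}(p),X(p),\Lambda[X](p+1)\big).\tag{1}$$
Let $X^\beta$ be the stages of the iteration, and put
$$\Lambda^{<\alpha}=\bigcup_{\beta<\alpha}\Lambda[X^\beta].$$
Its components are defined by the formulas $\mu^\alpha_1(z,\bar x).(\chi,\bar\theta)$, for $\chi\in\Lambda$ and a fresh $z$. These have the same nesting as $\theta$. The $\bar\theta$-part of $\Lambda^{<\alpha}$ is $X^\alpha$, so one of them is equivalent to $\theta$ and may be replaced by it.

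Suppose that $\alpha$ is a limit ordinal or $\infty$. For $X=X^\beta$, the finitely many bits in (1) are eventually constant as $\beta$ approaches $\alpha$. Hence
$$\Lambda^{<\alpha}(p)=f_0\big(W_p,\mathsf{val}(p),X^\alpha(p),\Lambda^{<\alpha}(p+1)\big).$$
So $X^\alpha(p)$ is a fixpoint of the map sending $u\in\{0,1\}^n$ to the $\bar\theta$-part of $f_0(W_p,\mathsf{val}(p),u,\Lambda^{<\alpha}(p+1))$. By induction on $\beta\le\alpha$, $X^\beta(p)$ lies below every fixpoint of this map. Thus $X^\alpha(p)$ is the least one. Substituting this fixpoint gives a monotone recurrence
$$\Lambda^{<\alpha}(p)=f_*\big(W_p,\mathsf{val}(p),\Lambda^{<\alpha}(p+1)\big),\tag{2}$$
in which $f_*$ does not depend on $\alpha$. Take $\Gamma_\theta=\Lambda^{<\alpha}$.

Otherwise $\alpha=\lambda+m$, with $\lambda$ zero or a limit and $m$ finite. Concatenate the tuples $\Lambda^{<\beta}$ for $\lambda\le\beta\le\alpha$. The first is constantly false or satisfies (2). Each subsequent tuple $\Lambda^{<\beta+1}=\Lambda[X^\beta]$ satisfies (1), where $X^\beta(p)$ is a part of $\Lambda^{<\beta}(p)$ and so has already been expressed in the required form. ∎

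*Proof of Theorem 6.* In a word that is not ultimately periodic, we define evenly spread marker positions. A single set stores the tuple $\Lambda(m)$ in the positions just before each marker $m$. The values between markers are recovered from (1). The construction is given in Appendix C. ∎

## 5 The nesting hierarchy on words

Unlike arity, nesting matters on words.

**Theorem 8.**

1. *A sentence of nesting at most $d$, with any arity and any ordinals, defines a $\mathbf\Delta^0_{d+3}$ set of words.*
2. *If $|\mathsf{Act}|\ge2$ and $d\ge1$, some scalar sentence of nesting $d$, whose only ordinal is $\omega$, defines a $\mathbf\Sigma^0_{d+2}$-hard set of words.*

*In particular, the latter sentence is not equivalent on words to any sentence of smaller nesting.*

*Proof.* Item 1 is proved in Appendix D. The last claim follows from the two items, because the Borel hierarchy is strict. We prove item 2.

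For $c\in\omega^d$, the *block* of $c$ is the word $\mathsf b\,\mathsf b\mathsf a^{c_1+1}\mathsf b\mathsf a^{c_2+1}\cdots\mathsf b\mathsf a^{c_d+1}$. We consider infinite concatenations of blocks and single letters $\mathsf b$. Let $Q_1,\dots,Q_d$ be alternating quantifiers with $Q_d=\exists$. Write $c\preceq s$ if $c_i\le s_i$ whenever $Q_i=\exists$, and $c_i\ge s_i$ whenever $Q_i=\forall$.

Abbreviate $\langle\mathsf a\rangle\top$ to $\mathsf a$, $\langle\mathsf b\rangle\top$ to $\mathsf b$, and $\mu^\infty z.(\chi\vee\langle\mathsf a\rangle z)$ to $\langle\mathsf a^*\rangle\chi$. Put $\chi_{d+1}=\top$ and $\chi_i=\langle\mathsf b\rangle(\mathsf a\wedge x_i\wedge\langle\mathsf a^*\rangle\chi_{i+1})$. Define
$$\begin{aligned}
\psi_{d+1}&=\nu^\infty y.\mu^\infty z.\Diamond\big((\langle\mathsf b\rangle\chi_1\wedge y)\vee z\big),\\
\psi_i&=\mu^\omega x_i.\big(\langle\mathsf a\rangle(\mathsf b\vee(\mathsf a\wedge x_i))\vee(\mathsf b\wedge\psi_{i+1})\big)&&\text{if }Q_i=\exists,\\
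\psi_i&=\nu^\omega x_i.\big(\langle\mathsf a\rangle(\mathsf a\wedge x_i)\vee(\mathsf b\wedge\psi_{i+1})\big)&&\text{if }Q_i=\forall.
\end{aligned}$$
The variable $x_i$ is read only at positions labelled $\mathsf a$. There, its stage $s$ says that the remaining run of $\mathsf a$'s has length at most $s$ (for $\mu$) or greater than $s$ (for $\nu$). The formula $\psi_{d+1}$ says that $\langle\mathsf b\rangle\chi_1$ holds infinitely often. Hence $\psi_1$ holds iff
$$Q_1s_1\cdots Q_ds_d:\ \text{blocks of tuples }c\preceq s\text{ occur infinitely often}.\tag{3}$$

Let $T\subseteq2^\omega$ be in $\mathbf\Sigma^0_{d+2}$ if $d$ is odd, and in $\mathbf\Pi^0_{d+2}$ if $d$ is even. Then $T=\{z\mid Q_1s_1\cdots Q_ds_d\ z\in G_s\}$ for some $\mathbf\Pi^0_2$ sets $G_s$.

We may assume that $c\preceq s$ implies $G_c\subseteq G_s$. To achieve this, replace $G_s$ by
$$\{z\mid Q_1c_1{\le}s_1\cdots Q_dc_d{\le}s_d\ \ z\in G_c\}.$$
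This preserves $T$, because a quantifier over a monotone parameter is a limit, and limits commute with bounded quantifiers. Choose sets $U_s$ of finite words such that $z\in G_s$ iff infinitely many prefixes of $z$ lie in $U_s$.

Map $z$ continuously to a word as follows. In round $m$, write the blocks of all $c$ such that $\max_ic_i=c_d\le m$ and the prefix of $z$ of length $m$ lies in $U_c$. Then write $\mathsf b$.

For each $s$, only finitely many distinct tuples $c\preceq s$ can be written. So if $s_d=\max_is_i$, their blocks occur infinitely often iff $z\in G_s$. Both conditions are monotone in $s_d$, so (3) holds iff $z\in T$. Therefore $\psi_1$ or its negation is the required sentence. ∎

**Corollary 9.** *Let $k,k',d,d'\ge1$. The following are equivalent, both over all models and over binary trees:*

- *every sentence of arity at most $k$ and nesting at most $d$ is equivalent to one of arity at most $k'$ and nesting at most $d'$;*
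- *$k\le k'$ and $d\le d'$.*

*Proof.* Apply Theorem 1 if $k>k'$, and Theorem 8 if $d>d'$. It remains to transfer Theorem 8 to a single action.

Encode a word over $\{\mathsf a,\mathsf b\}$ as a path with a leaf attached at each $\mathsf b$-position. The modalities $\langle\mathsf a\rangle\psi$ and $\langle\mathsf b\rangle\psi$ become $\Box\Diamond\top\wedge\Diamond\psi$ and $\Diamond\Box\bot\wedge\Diamond(\Diamond\top\wedge\psi)$.

Conversely, translate a formula $\psi$ about encodings into two formulas about words: $\psi^\bullet$ for its value on the path, and $\psi^\circ$ for its common value at the leaves. Put $(\Diamond\psi)^\bullet=\Diamond\psi^\bullet\vee(\mathsf b\wedge\psi^\circ)$ and $(\Diamond\psi)^\circ=\bot$, treat $\Box$ dually, and double every vector. This preserves nesting. ∎

## A Proof of Lemma 4

Write a nonempty index as $(e,s)$, where $s$ is the entry of its last operator $o=\eta^\alpha_i\bar x.\bar\theta$. Let $X_{e,s}(p)$ be the set of variables of $o$ that belong to $\mathsf{tp}_{e,s}(p)$. Let $\sqsubseteq$ mean $\subseteq$ if $\eta=\mu$, and $\supseteq$ if $\eta=\nu$. Then $X_{e,0}(p)$ is the $\sqsubseteq$-least set of these variables, and
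$$X_{e,s+1}(p)=\{x_i\mid\theta_i\in\mathsf{tp}_{e,s}(p)\},\qquad \mathsf{tp}_{e,s}(p)\sqsubseteq\mathsf{tp}_{e,s+1}(p).\tag{4}$$
The empty index is denoted $\varepsilon$.

### A.1 Contexts and families

A *context* is a finite model in which some points without successors are declared *holes*. The remaining points are *inner*. It is *filled* by replacing each hole with the root of a disjoint finite model.

**Proposition 10.** *Fix a context.*

1. *The $\varepsilon$-types of the holes determine those of the inner points.*
2. *For each nonempty chain there is one monotone function that, for all fillings and all indices $(e,s)$ for that chain, computes the $(e,s)$-types of the inner points from their $e$-types, their sets $X_{e,s}$, and the $(e,s)$-types of the holes.*

*Proof.* For item 2, note that $\mathsf{val}_e$ and $\mathsf{val}_{e,s}$ differ only on variables bound by $o$ or inside it. So we only need to evaluate the body of $o$, with its subformulas and bound variables. Its free variables are known at the inner points from the $e$-types and from $X_{e,s}$.

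The model is finite, so all operators in the body denote fixpoints. The attached models are closed under successors. Each fixpoint can therefore be computed first on the attached models, where it is given by $\mathsf{val}_{e,s}$, and then on the inner points, with the first part held fixed.

By induction on formulas, it thus suffices to evaluate the body on the inner points alone. A modality that reaches a hole looks up its argument in the $(e,s)$-type of that hole. This evaluation is monotone and does not involve the numbers in $(e,s)$.

Item 1 is the same argument, with $\varphi$ in place of the body. ∎

Fix a nonprincipal ultrafilter on $\omega$. We say *most* numbers for a set of numbers that belongs to it. A property holds for *almost all* indices for a given chain if it holds for most $c_1$, for most $c_2$, and so on, in this order. This defines an ultrafilter on those indices.

A *family* is a sequence $w=(w_N)_{N<\omega}$ of finite rooted models. Define $\mathsf{tp}_c(w)$ as the value of $\mathsf{tp}_c(w_N)$ for most $N$. Contexts are filled with families coordinatewise. Then (4) and Proposition 10 hold for families too. By (4), $\mathsf{tp}_{e,s}$ and $X_{e,s}$ are eventually constant in $s$. We denote their eventual values by $\mathsf{tp}_{e,*}$ and $X_{e,*}$.

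By (4) and Proposition 10, the $c$-types in a context are determined by the types of its holes at $\varepsilon$ and at the indices $(c_1,\dots,c_{i-1},s)$ with $s\le c_i$. This finite set of indices does not depend on the context. Consequently:

> $(\star)$ Fix $c$ and families $w,w'$. For most $N$, in all contexts filled with $w$ and $w'$ simultaneously, the $c$-types in the $N$-th model equal the $c$-types in the family.

**Proposition 11.** *Fill a context with families in two ways, and write $p,p'$ for the two copies of a point. Suppose that $\mathsf{tp}_e(p)=\mathsf{tp}_e(p')$ for all inner points, and that $\mathsf{tp}_{e,s}(p)\sqsubseteq\mathsf{tp}_{e,s}(p')$ for all holes and all $s\ge a$. Then, for all points of the context and all $s$,*
$$\mathsf{tp}_{e,s}(p)\sqsubseteq\mathsf{tp}_{e,s+a}(p').$$

*Proof.* For holes this follows from (4). For inner points use induction on $s$. We have $X_{e,s}(p)\sqsubseteq X_{e,s+a}(p')$, trivially if $s=0$, and otherwise by (4) and the induction hypothesis. Now apply Proposition 10. ∎

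### A.2 Mixing two families of mazes

Families $w,w'$ *agree on* a chain $\sigma$ if $\mathsf{tp}_c(w)=\mathsf{tp}_c(w')$ for almost all indices $c$ for $\sigma$. For nonempty $\sigma$, write $w'\sqsubseteq_\sigma w$ if $\mathsf{tp}_{e,*}(w')\sqsubseteq\mathsf{tp}_{e,*}(w)$ for almost all $e$. Agreement on $\sigma$ then means that $\sqsubseteq_\sigma$ holds in both directions.

Let $w,w'$ be families of regular mazes. For each rational $\gamma\in[0,1]$ take points $A(\gamma),B(\gamma),C(\gamma)$, with edges
$$A(\gamma)\to B(\gamma)\to C(\gamma),\qquad B(\gamma)\to A(\min(2\gamma,1)),\qquad C(\gamma)\to A(\max(2\gamma-1,0)).$$
Add an edge from $A(\gamma)$ to the root of $w$ if $\gamma>\frac12$, and to the root of $w'$ otherwise. Let $E_j(\gamma)$ be the start of an entrance of length $j$ leading to $A(\gamma)$. Actions are assigned by kinds, as before.

Denominators never grow along edges, so only finitely many parameters are reachable from $\gamma$. Hence $E_j(\gamma)$ is a family of regular mazes. Below, $g$ ranges over $A,B,C,E_1,\dots,E_{3n}$.

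**Proposition 12.** *Suppose that $w,w'$ agree on all proper prefixes of $\sigma$.*

1. *If they agree on $\sigma$, then for almost all $c$, no type $\mathsf{tp}_c(g(\gamma))$ depends on $\gamma$.*
2. *If $\sigma$ is nonempty and $w'\sqsubseteq_\sigma w$, then for almost all $e$ there is $a$ such that, for all $g$, $s$ and $\gamma\le\gamma'$,*
$$\mathsf{tp}_{e,s}(g(\gamma))\sqsubseteq\mathsf{tp}_{e,s+a}(g(\gamma')).\tag{5}$$

*Proof.* Carry out the construction with pairs $(\gamma,\gamma')$ as parameters, updated componentwise, and with a separate hole in place of each attached maze. The reachable part is a context. Filling its holes according to the first or the second component gives $g(\gamma)$ or $g(\gamma')$, up to bisimulation. The updates preserve order. So if $\gamma\le\gamma'$, each hole receives the same family twice, or $w'$ in the first filling and $w$ in the second.

We use induction on the length of $\sigma$. For the empty chain apply Proposition 10(1). Otherwise, item 1 for the shorter chain shows that, for almost all $e$, corresponding inner points have equal $e$-types in all these contexts. Take $a$ such that the $(e,s)$-types of $w$ and $w'$ are constant for $s\ge a$. Proposition 11 gives item 2.

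Under the assumption of item 1, it gives (5) for all $\gamma,\gamma'$, in either order. So for $s\ge a$,
$$\mathsf{tp}_{e,s-a}(g(0))\sqsubseteq\mathsf{tp}_{e,s}(g(\gamma))\sqsubseteq\mathsf{tp}_{e,s+a}(g(0)).$$
For large $s$ the two ends coincide, which proves item 1. ∎

### A.3 Pumping

Call a family $w$ *cheap* if its costs are bounded, and *expensive* if $\mathrm{cost}(w_N)\ge N$ for all $N$. Assume that $w$ is cheap and $w'$ is expensive.

For $1\le j\le3n$ put
$$\gamma_j=\frac1{2^{j+1}-1},\qquad O_j=\{2^q\gamma_j\mid0\le q\le j\}.$$
The sets $O_j$ are pairwise disjoint, as their elements have different reduced denominators. We have $2^q\gamma_j<\frac12$ for $q<j$, $\frac12<2^j\gamma_j<1$, and $2^{j+1}\gamma_j-1=\gamma_j$.

Choose $j$, and a rational $\delta>0$ so small that no interval $[\gamma,\gamma+\delta]$ with $\gamma\in O_j$ contains $\frac12$ or $1$. Put
$$\beta_m=\gamma_j+\delta\,2^{-(j+1)m}.$$
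For $m\ge1$, the route $0^j1$ from $A(\beta_m)$ visits the parameters $2^q\beta_m\in[2^q\gamma_j,2^q\gamma_j+\delta]$, for $0\le q\le j$, and ends in $A(\beta_{m-1})$. Therefore, up to bisimulation,
$$A(\beta_m)=R[A(\beta_{m-1})]\tag{6}$$
for a context $R$ that does not depend on $m$. Its inner points are the $A$-, $B$- and $C$-points with the parameters just listed. Its other holes are filled in a fixed way with $w$, $w'$, $A(0)$ and $A(1)$.

Let $M=(2^{|\mathsf{Sub}|})!$. The *pumped pair* given by $j$ and $\delta$ consists of the family $v=E_j(\beta_M)$ and the family $v'$ whose $N$-th member is the $N$-th member of $E_j(\beta_{M(N+1)})$.

Repeating the route $0^j1$ from $A(\beta_m)$ gives the parameters $\beta_m,\dots,\beta_0$, at all of which $w'$ is attached. So $v'$ is expensive. Each further repetition multiplies the distance from $\gamma_j$ by $2^{j+1}$, until the parameter reaches 1, where $w$ is attached. So $v$ is cheap.

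By $(\star)$, for every index $c$,
$$\mathsf{tp}_c(v')=\mathsf{tp}_c(E_j(\beta_m))\quad\text{for some positive multiple $m$ of }M.\tag{7}$$

**Proposition 13.** *Suppose that $w,w'$ agree on all proper prefixes of $\sigma$.*

1. *If $w,w'$ agree on $\sigma$, or if $\sigma$ is empty, then every pumped pair agrees on $\sigma$.*
2. *If $\sigma$ is nonempty, then every pumped pair satisfies $v'\sqsubseteq_\sigma v$.*
3. *If $\sigma$ is nonempty and $w'\sqsubseteq_\sigma w$, then some pumped pair agrees on $\sigma$.*

*Proof.* By the choice of $M$, a sequence of types in which each term determines the next takes the same value at all positive multiples of $M$.

*Item 1.* If $w,w'$ agree on $\sigma$, use Proposition 12(1) and (7). If $\sigma$ is empty, then by (6) and Proposition 10 the $\varepsilon$-type of $A(\beta_m)$ determines those of $A(\beta_{m+1})$ and $E_j(\beta_m)$. Now use the opening remark and (7).

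*Item 2.* For almost all $e$, the $e$-types do not depend on parameters, by Proposition 12(1). Fix such an $e$. Apply Proposition 11 in both directions, to $R$ and to the entrance. It shows that $\mathsf{tp}_{e,*}(A(\beta_m))$ determines $\mathsf{tp}_{e,*}(A(\beta_{m+1}))$ and $\mathsf{tp}_{e,*}(E_j(\beta_m))$. So for all positive multiples $m$ of $M$,
$$\mathsf{tp}_{e,*}(A(\beta_m))=\mathsf{tp}_{e,*}(A(\beta_M)),\qquad\mathsf{tp}_{e,*}(E_j(\beta_m))=\mathsf{tp}_{e,*}(v).\tag{8}$$
By (7) and (4), $\mathsf{tp}_{e,s}(v')\sqsubseteq\mathsf{tp}_{e,*}(v)$ for every $s$.

*Item 3.* This is where the bound on arity is needed. For $g\in\{A,B,C\}$, let $Y_g(\gamma)$ be the value of $X_{e,*}(g(\gamma))$ for almost all $e$. By (5), $Y_g$ is $\sqsubseteq$-monotone. Call $\gamma<1$ a *jump* of $Y_g$ if $Y_g(\gamma')\ne Y_g(\gamma)$ for all $\gamma'>\gamma$.

The operator $o$ has at most $k$ variables, so each $Y_g$ has at most $k$ jumps. Since $3n>3k$, some $O_j$ contains no jump of any of the three functions. Choose this $j$, and take $\delta$ so small that also
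$$Y_g(\gamma)=Y_g(\gamma+\delta)\qquad\text{for all }\gamma\in O_j,\ g\in\{A,B,C\}.$$
For almost all $e$, these finitely many equalities hold for $X_{e,*}$, the $e$-types do not depend on parameters, and (5) and (8) hold. Fix such an $e$.

For $\gamma\in O_j$, $\gamma'\in[\gamma,\gamma+\delta]$ and $s\ge a$, inequality (5) gives
$$X_{e,s-a}(g(\gamma))\sqsubseteq X_{e,s}(g(\gamma'))\sqsubseteq X_{e,s+a}(g(\gamma+\delta)).$$
The two ends have the same eventual value. Hence there is $s_0$, *independent of $m$*, such that the sets $X_{e,s}$ at the inner points of $R$ in (6) are constant for $s\ge s_0$. Increase $s_0$ so that the $(e,s)$-types of $w,w',A(0),A(1)$ and $A(\beta_0)$ are also constant for $s\ge s_0$.

By Proposition 10 and induction on $m$, every $\mathsf{tp}_{e,s}(A(\beta_m))$ is constant for $s\ge s_0$. Together with (8), this gives
$$\mathsf{tp}_{e,s}(A(\beta_m))=\mathsf{tp}_{e,s}(A(\beta_M))$$
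for all $s\ge s_0$ and all positive multiples $m$ of $M$. Proposition 11, applied to the entrance, yields $\mathsf{tp}_{e,s}(v)\sqsubseteq\mathsf{tp}_{e,s+s_0}(E_j(\beta_m))$ for all such $m$ and all $s$. By (7), $\mathsf{tp}_{e,*}(v)\sqsubseteq\mathsf{tp}_{e,*}(v')$. The opposite inequality is item 2. ∎

### A.4 Choosing the mazes

Start with any cheap $w$ and expensive $w'$. These exist, because taking all $t_u$ equal to one regular maze raises its cost by 1.

Process the finitely many chains in order of length, replacing $(w,w')$ by pumped pairs. The empty chain takes one step, by Proposition 13(1). Every other chain takes two steps, by items 2 and 3. Agreement on chains already processed is preserved, by item 1. We end with a cheap $w$ and an expensive $w'$ that agree on all chains.

Call an index $e$ *good* if, for every chain that extends or equals the chain of $e$, almost all extensions $c$ of $e$ to that chain satisfy $\mathsf{tp}_c(w)=\mathsf{tp}_c(w')$. The empty index is good. If $e$ is good, then $\mathsf{tp}_e(w)=\mathsf{tp}_e(w')$, and for each possible next operator, $(e,s)$ is good for most $s$.

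Choose increasing sequences $H_r$ and $N_r$ alternately.

- Choose $H_r$ so that all strictly increasing indices with entries in $\{H_0,\dots,H_r\}$ are good. Make it also larger than $k$ times the size of each of $t_q,t'_q$ for $q<r$.
- Choose $N_r$ so that, at these finitely many indices, $t_r=w_{N_r}$ has the types of $w$ and $t'_r=w'_{N_r}$ has the types of $w'$.

Put $I=\{H_0,H_1,\dots\}$. Condition 1 of the lemma is clear.

For condition 2, fix $r$ and a strictly increasing index over $I$. Its entries above $H_r$ form a suffix. In $t_r$ and $t'_r$ the corresponding stages are already fixpoints, so deleting this suffix does not change the valuation. At the remaining index the types agree by construction. ∎

## B Proof of Lemma 5

Replace all mazes by finite models. Identify the spines of the two combs, and define $\mathsf{val}_e$ separately on each attached model.

Let $\psi$ be a subformula of $\varphi$. Let $e$ be a strictly increasing index over $I$ whose operators all contain $\psi$ in their bodies. Call valuations $V,V'$ on the two combs *$e$-related* if every variable $x$ bound above $\psi$ satisfies:

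- $V(x)\subseteq V'(x)$ on the spine;
- $V(x)\subseteq\mathsf{val}_e(x)$ on every $t_r$;
- $\mathsf{val}_e(x)\subseteq V'(x)$ on every $t'_r$.

We show by induction on $\psi$ that, for $e$-related valuations, a spine point satisfying $\psi$ under $V$ satisfies it under $V'$. The lemma follows by taking $\psi=\varphi$ and $e=\varepsilon$, and by symmetry.

Variables and Boolean connectives are immediate. For modalities we also need the implication at the roots of $t_r$ and $t'_r$. It follows from monotonicity and from $\mathsf{tp}_e(t_r)=\mathsf{tp}_e(t'_r)$.

Let $\psi=\eta^\alpha_i\bar x.\bar\theta$, and let $F,F'$ be the maps defined by its body under $V,V'$. Define a strictly increasing function $\rho$ on ordinals.

- If $\alpha=\infty$, put $\rho(\beta)=\omega+\beta$.
- Otherwise let $\rho(0),\rho(1),\dots$ list the elements of $I$ above all entries of $e$, and put $\rho(\beta)=\beta$ for infinite $\beta$.

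Let $e_\beta$ be $e$ extended by the entry $\rho(\beta)$ for $\psi$ if $\rho(\beta)$ is finite. Otherwise let $e_\beta=e$.

Suppose that $\eta=\mu$. Since $\beta\le\rho(\beta)$ and the attached models are finite,
$$F^\beta\subseteq\mathsf{val}_{e_\beta}(\bar x)\ \text{ on each }t_r,\qquad\mathsf{val}_{e_\beta}(\bar x)\subseteq F'^{\rho(\beta)}\ \text{ on each }t'_r.$$
We claim that $F^\beta\subseteq F'^{\rho(\beta)}$ on the spine. Assume this for all $\zeta<\beta$. Then $V[\bar x\mapsto F^\zeta]$ and $V'[\bar x\mapsto F'^{\rho(\zeta)}]$ are $e_\zeta$-related. The induction hypothesis for $\bar\theta$ gives, on the spine,
$$F^\beta=\bigcup_{\zeta<\beta}F(F^\zeta)\subseteq\bigcup_{\zeta<\beta}F'(F'^{\rho(\zeta)})\subseteq F'^{\rho(\beta)}.$$

If $\eta=\nu$, then $F^{\rho(\beta)}\subseteq\mathsf{val}_{e_\beta}(\bar x)$ on each $t_r$, and $\mathsf{val}_{e_\beta}(\bar x)\subseteq F'^\beta$ on each $t'_r$. The same argument with intersections gives $F^{\rho(\beta)}\subseteq F'^\beta$ on the spine.

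If $\alpha$ is an ordinal, it is infinite, so $\rho(\alpha)=\alpha$ and we take $\beta=\alpha$. If $\alpha=\infty$, take $\beta$ so large that both iterations have converged. ∎

## C Proof of Theorem 6

It suffices to prove the second claim of the theorem. Call a word *$P$-aperiodic* if $W_p\ne W_{p+P}$ for infinitely many $p$. This implies $P'$-aperiodicity for every divisor $P'$ of $P$. We prove:

> For every formula with only limit ordinals there are $P\ge1$ and a formula of arity at most 1, with no new ordinals and no greater nesting, equivalent to it on all $P$-aperiodic words under all valuations.

This is enough. A word that is not $P$-aperiodic is ultimately periodic, hence bisimilar to a finite model. On such a word, a sentence is equivalent to the classical sentence obtained by replacing all ordinals with $\infty$. A classical sentence distinguishes the two cases.

We use induction on nesting, and then on size, taking common multiples of the numbers $P$. The only nontrivial case is a countdown operator. By duality, let it be $\mu^\lambda_i\bar x.\bar\theta$, with $n$ variables and stages $X^\beta$.

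Let $\Lambda=(\chi_1,\dots,\chi_h)$ be the tuple from (1). Its formulas have smaller nesting, so we may replace them by formulas of arity at most 1. We also make $P$ a multiple of $h!$.

**Markers.** Some factor of length $h!+1$ with different first and last letters occurs infinitely often. Take the lexicographically least such factor, and call the positions where it starts *anchors*. The factor has no period $q\le h$, since such a $q$ divides $h!$. So anchors are more than $h$ apart.

Call $p$ a *marker* if its distance to the first anchor at or after $p$ is congruent to $h$ modulo $2h$. This is an MSO property of the suffix starting at $p$, so a classical sentence $\mathsf{mark}$ defines it.

Markers are more than $h$ apart. Indeed, two markers either have the same next anchor, or are separated by an anchor lying at least $h$ positions after the first of them.

Moreover, every interval $[p,p+3h)$ contains a marker. Let $b$ be the first anchor at or after $p+h$. Then $b-h\ge p$ is a marker. If it lies beyond the interval, then all $2h$ positions of $[p+h,p+3h)$ have next anchor $b$, so one of them is a marker.

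**Encoding and decoding.** Put
$$\mathsf{enc}(\bar x)=\bigvee_{q=1}^h\Diamond^q(\mathsf{mark}\wedge\chi_q).$$
For a marker $m\ge h$, this formula holds at $m-q$ iff $\chi_q$ holds at $m$.

Given a set $Y$, define an $n$-tuple of sets $\mathsf{dec}(Y)$ as follows. For a position $p$, let $m<p+4h$ be the first marker at or after $p+h$. Read a tuple $u\in\{0,1\}^h$ from $Y$ at the positions $m-1,\dots,m-h$.

Given values of $\bar x$ on $[p,m)$, run recurrence (1) leftwards from the value $u$ at $m$, and take the $\bar\theta$-part of the result. This defines a monotone map $G_u$ on $(\{0,1\}^n)^{[p,m)}$, which is also monotone in $u$. Let $\mathsf{dec}(Y)(p)$ be the value at $p$ of its least fixpoint.

This value depends only on the letters, the markers, $Y$ and the valuation within $[p,p+4h)$. It is monotone in the last two. So $\mathsf{dec}$ is defined by classical formulas $\mathsf{dec}_1(y),\dots,\mathsf{dec}_n(y)$, and it preserves unions of increasing sequences.

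Put $K=4hn$. We claim that for all $\beta$,
$$X^{\beta+1}\subseteq\mathsf{dec}(\mathsf{enc}(X^\beta))\subseteq X^{\beta+K}.\tag{9}$$
Fix $p$ and $m$ as above, restrict all stages to $[p,m)$, and put $u_\zeta=\Lambda[X^\zeta](m)$. Then $X^{\zeta+1}=G_{u_\zeta}(X^\zeta)$, and the tuple read from $\mathsf{enc}(X^\beta)$ is $u_\beta$.

For $\zeta\le\beta$ we have $u_\zeta\le u_\beta$. By induction, all stages up to $\beta+1$ therefore lie below the least fixpoint of $G_{u_\beta}$. For $\zeta\ge\beta$ we have $u_\zeta\ge u_\beta$, so the $q$-th stage of $G_{u_\beta}$ lies below $X^{\beta+q}$. The iteration of $G_{u_\beta}$ converges within $K$ steps. This proves (9).

**The scalar operator.** Let $Y^\beta$ be the stages of $Y\mapsto\mathsf{enc}(\mathsf{dec}(Y))$, and put $Z^\beta=\mathsf{dec}(Y^\beta)$. Then $Z^{\beta+1}=\mathsf{dec}(\mathsf{enc}(Z^\beta))$, and at limit stages $Z^\beta$ is the union of its predecessors. Also $Z^0\subseteq X^K$ by (9). Induction using (9) now gives
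$$X^{\kappa+q}\subseteq Z^{\kappa+q}\subseteq X^{\kappa+K(q+1)}$$
for $\kappa$ zero or a limit and $q<\omega$, together with $Z^\kappa=X^\kappa$ for every limit $\kappa$. Hence
$$\mu^\lambda_i\bar x.\bar\theta\ \equiv\ \mathsf{dec}_i\big(\mu^\lambda y.\mathsf{enc}(\mathsf{dec}(y))\big).$$
Since $\mathsf{dec}$ is classical, the right-hand side has arity at most 1 and no greater nesting than the left. ∎

## D Proof of Theorem 8(1)

A *name* is a tuple of MSO formulas, each with one free position variable. In every word it defines a tuple of sets. There are countably many names.

Consider a recurrence as in Lemma 7, with the valuation given by a name. In a fixed word, two solutions that agree at a position agree at all earlier positions. So distinct solutions differ at all sufficiently large positions. It follows that there are at most $2^{|\Gamma_\theta|}$ solutions, and that each is the unique solution with a certain value at a certain position. In particular, every solution is defined in that word by some name.

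Let $j\ge3$, and let $Y$ assign a tuple of sets to each word. Call $Y$ *$j$-tame* if the sets $\{W\mid Y=Z\text{ in }W\}$, for $Z$ ranging over names, belong to $\mathbf\Sigma^0_j$ and cover all words. We need two observations.

**(a)** If $Y$ is $j$-tame and $G(Z)$ is $j$-tame for every name $Z$, then $G(Y)$ is $j$-tame. Here $G$ is any operation on tuples of sets, possibly depending on the word. To see this, take a countable union over the possible names of $Y$.

**(b)** If $Y$ is $j$-tame, then each of its *bits* $\{W\mid p\in Y_i\}$ belongs to $\mathbf\Delta^0_j$. Indeed, both the bit and its complement are unions over the possible names of $Y$.

The converse holds if $Y$ always solves a fixed recurrence with a named valuation. In that case $Y=Z$ iff, for some $m$, $Z$ is the only solution with value $Z(m)$ at $m$, and $Y(m)=Z(m)$. The first condition is MSO-definable, and the second is $\mathbf\Delta^0_j$.

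We prove by induction on $\theta$ that *if $\theta$ has nesting at most $d$, then $\Gamma_\theta$ is $(d+3)$-tame under every named valuation*. By (b), this implies the theorem. Also by (b), it suffices to bound the complexity of bits, which settles all cases except operators.

Let $\theta=\mu^\alpha_i\bar x.\bar\theta$; the case of $\nu$ is dual. We use the notation of Lemma 7, and write $F$ for the map defined by $\bar\theta$. Let $j$ be the nesting of $\bar\theta$ plus 3. By induction, $\Lambda[Z]$ is $j$-tame for every name $Z$. By (a), so are $F^{(s)}(Z)$ and $\Lambda[F^{(s)}(Z)]$, where $F^{(s)}$ is the $s$-fold composition of $F$.

**Fixpoints.** The tuple $\Lambda^{<\infty}=\Lambda[X^\infty]$ is one of the finitely many solutions of (2). So $X^\infty$ is the least fixpoint of $F$ among the $\bar\theta$-parts of these solutions. Therefore $\Lambda^{<\infty}=Z$ iff there are finitely many names $Z_1,\dots,Z_l$ and $Y_1,\dots,Y_l$ such that:

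1. the $Z_q$ list the $\bar\theta$-parts of all solutions of (2);
2. $\Lambda[Z_q]=Y_q$ for every $q$;
3. $Z=Y_q$ for some $q$ such that $Z_q$ is least among those $Z_{q'}$ that equal the $\bar\theta$-part of $Y_{q'}$.

Conditions 1 and 3 are MSO-definable, and condition 2 is $\mathbf\Sigma^0_j$. Hence $\Lambda^{<\infty}$ is $j$-tame, which settles the case $\alpha=\infty$.

**Countdown operators.** It suffices to show that $\Lambda^{<\beta}$ is $(j+1)$-tame for every ordinal $\beta$.

The tuples $\Lambda^{<\omega\cdot q}$, for $1\le q<\omega$, all solve (2). In every word two of them therefore coincide, so the iteration converges before $\omega^2$. Thus $\Lambda^{<\beta}=\Lambda^{<\infty}$ for $\beta\ge\omega^2$, and this case is done.

Next we show by induction on $q<\omega$ that $\Lambda^{<\omega\cdot q}$, and hence its part $X^{\omega\cdot q}$, is $(j+1)$-tame. This is trivial for $q=0$. For the step,
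$$\Lambda^{<\omega\cdot(q+1)}=\bigcup_{s<\omega}\Lambda[F^{(s)}(X^{\omega\cdot q})].$$
With a fixed name in place of $X^{\omega\cdot q}$, each bit of the right-hand side is a countable union of $\mathbf\Delta^0_j$ sets (an intersection, for $\nu$). So it belongs to $\mathbf\Delta^0_{j+1}$. Taking the union over the possible names of $X^{\omega\cdot q}$ shows that each bit of the left-hand side, and its complement, belongs to $\mathbf\Sigma^0_{j+1}$. By (2) and (b), the left-hand side is $(j+1)$-tame.

Finally, $\Lambda^{<\omega\cdot q+s+1}=\Lambda[F^{(s)}(X^{\omega\cdot q})]$ is $(j+1)$-tame by (a). This covers all ordinals. ∎
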